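# Beyond odd girth: lower bounds for the complex flow number, and its exact value for the Petersen graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the odd-girth lower bound of Mattiolo, Mazzuoccolo, Rajník and Tabarelli for the complex flow number of a cubic graph. The new bound involves rotation systems, the circular chromatic number and the distance from bipartiteness. It is exact for Möbius ladders, stays bounded away from 2 on some graphs of arbitrarily large girth, and improves the best known bound for flower snarks. Refining the method, we prove the conjecture that the Petersen graph has complex flow number $1+\sqrt{7/3}$. No proof relies on a computer.

## 1. Introduction

Graphs are finite and simple. Angles are measured in degrees, and $\operatorname{cis}\alpha=\cos\alpha+i\sin\alpha$.

A *$[1,\lambda]$-flow* is a complex-valued flow whose values all have modulus in $[1,\lambda]$. Reversing an edge negates its value. The *complex flow number* $\phi_{\mathbb C}(G)$ of a bridgeless graph $G$ is the least value of $1+\lambda$ for which $G$ has a $[1,\lambda]$-flow. This minimum is attained [2]. We use the increasing function
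$$\Lambda(t)=2\sin\bigl(30^\circ(1+t)\bigr),\qquad 0\le t\le 2 .$$

### Previous results

The main theorem of Mattiolo, Mazzuoccolo, Rajník and Tabarelli [1] states that a bridgeless cubic graph of odd girth $g$ satisfies
$$\phi_{\mathbb C}(G)\ge 1+\Lambda(t_g),\qquad t_g=\begin{cases}1/(g-1)& g\equiv1,3\pmod 6,\\ 1/g& g\equiv 5\pmod 6.\end{cases}\tag{1}$$
Equality holds for odd prisms. The bound never exceeds $1+\sqrt2$, and it tends to $2$ as $g$ grows.

For the Petersen graph $P$, (1) gives about $2.176$. The same authors [2] proved $\phi_{\mathbb C}(P)\le 1+\sqrt{7/3}\approx2.528$ and conjectured equality.

In 2026, Mattiolo and Rajník [3] proved $\phi_{\mathbb C}(J_n)\ge 1+\Lambda(4/11)\approx2.310$ for the flower snarks $J_n$. They asked whether this number is $\inf_n\phi_{\mathbb C}(J_n)$. They also noted that, to their knowledge, $\phi_{\mathbb C}$ was not known exactly for any snark.

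### New results

A *rotation system* $\Pi$ of a cubic graph assigns a cyclic order to the three edges at each vertex. Traverse a circuit $C$. Give a vertex of $C$ the *sign* $+1$ if the leaving edge is the successor of the entering edge, and $-1$ otherwise. Define:

- $s(C)$, the sum of the signs, and $\|s(C)\|$, its distance from $6\mathbb Z$;
- $q(C)$, half the number of edges of $C$ whose ends have different signs;
- $q^*(C)=r$ if $q(C)=0$ and $|C|\equiv r\pmod 6$ with $r\in\{1,2\}$, and $q^*(C)=q(C)$ otherwise.

Put
$$w_\Pi(C)=\frac{\|s(C)\|}{|C|-q^*(C)},\qquad \sigma(G)=\min_\Pi\max_C w_\Pi(C).$$
The number $w_\Pi(C)$ does not depend on the direction of traversal.

The *circular chromatic number* $\chi_c(G)$ is the least circumference of a circle on which the vertices can be placed with adjacent vertices at arc distance at least $1$. Let $\ell(H)$ be the least number of edges whose deletion makes $H$ bipartite. Let $\rho(G)$ be the maximum of $\ell(H)/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

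**Theorem 1.** *Every bridgeless cubic graph $G$ satisfies*
$$\phi_{\mathbb C}(G)\ \ge\ 1+\Lambda\Bigl(\max\Bigl\{\sigma(G),\ 1-\frac{2}{\chi_c(G)},\ \rho(G)\Bigr\}\Bigr).$$

Theorem 1 implies (1). Indeed, let $C$ be a circuit of odd length $g$, so that $\|s(C)\|\ge1$. If $q^*(C)\ge1$, then $w_\Pi(C)\ge1/(g-1)$. Otherwise $s(C)=\pm g$ with $g\equiv3$ or $5\pmod6$, and $w_\Pi(C)$ is $3/g$ or $1/g$ respectively. Hence $\sigma(G)\ge t_g$.

The improvement is strict on several families.

**Theorem 2.**

(a) *There are 3-connected cubic graphs of arbitrarily large girth with $\phi_{\mathbb C}>1+\Lambda(1/7)>2.126$.*

(b) *For every odd $n\ge3$, $\phi_{\mathbb C}(J_n)\ge1+\Lambda(2/5)>2.338$.*

(c) *Let $n\ge4$ be even, and let $M_n$ be the Möbius ladder on $2n$ vertices. Then $\phi_{\mathbb C}(M_n)=1+\Lambda(m_n)$, where $m_n=1/n$ if $n\equiv2\pmod 6$ and $m_n=1/(n-1)$ otherwise.*

Part (b) improves the main theorem of [3] and answers its question in the negative. The graph $M_n$ has odd girth $n+1$, so the value in (c) exceeds (1) when $n\equiv0,4\pmod6$.

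Finally, we prove the conjecture of [2].

**Theorem 3.** *The Petersen graph satisfies $\phi_{\mathbb C}(P)=1+\sqrt{7/3}$. The graph $P_\Delta$, obtained by replacing every vertex of $P$ by a triangle, satisfies $\phi_{\mathbb C}(P_\Delta)>1+\sqrt{7/3}$.*

Thus the Petersen graph does not maximize $\phi_{\mathbb C}$, as computations in [2] had suggested.

## 2. An inequality for triangles

As in [2], we regard the three flow values at a vertex as the sides of a triangle.

Fix $0\le t<2$ and put $\lambda=\Lambda(t)<2$ and $\delta=60^\circ t$. Any three numbers in $[1,\lambda]$ are the sides of a nondegenerate triangle. For $x\in[1,\lambda]$ let
$$h(x)=\arcsin(x/2)-30^\circ\in[0,\delta/2].$$

**Lemma 4.** *Let a triangle have sides $x,y,z\in[1,\lambda]$, and let $A$ be the angle between the sides $x$ and $y$.*

(i) $-h(x)-h(y)\le A-60^\circ\le\delta-h(x)-h(y)$.

(ii) *Any two angles of the triangle differ by at most $3\delta/2$.*

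(iii) *If $\lambda\le(1+\sqrt5)/2$, then $\cos A\le1-1/(2\lambda^2)$, that is, $2\lambda\sin(A/2)\ge1$.*

Part (i) is the new ingredient. Versions of (ii) and (iii) appear in [3].

*Proof.* (i) Write $A=A_z(x,y)$. This is increasing in $z$.

Let $B$ be the angle opposite $y$. Differentiating the cosine law gives $\partial A/\partial x=-(\cot B)/x$, in radians. For fixed $x$ and $z$, the angle $B$ increases with $y$, so $\partial A/\partial x$ increases with $y$. Therefore
$$A_z(x,y)+A_z(x',y')\ge A_z(x,y')+A_z(x',y)\qquad(x\le x',\ y\le y').\tag{2}$$
Since $A_1(x,1)=60^\circ-h(x)$, we obtain
$$A\ge A_1(x,y)\ge A_1(x,1)+A_1(1,y)-A_1(1,1)=60^\circ-h(x)-h(y).$$

For the upper bound, put
$$U(x)=A_\lambda(x,x)+2h(x)=2\arcsin\frac{\lambda}{2x}+2\arcsin\frac x2-60^\circ .$$
The function $u\mapsto\arcsin(e^u)$ is convex for $u<0$, so $U$ is a convex function of $\log x$. Also $U(1)=U(\lambda)=60^\circ+\delta$. By (2),
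$$A+h(x)+h(y)\le A_\lambda(x,y)+h(x)+h(y)\le\tfrac12\bigl(U(x)+U(y)\bigr)\le60^\circ+\delta .$$

(ii) By (i), $A-B\le\delta-h(y)+h(z)\le3\delta/2$.

(iii) The convex function $(X,Y)\mapsto X^2+Y^2-2XY\cos A$ is at least $1$ at $(x,y)$. So it is at least $1$ at some corner of $[1,\lambda]^2$, which gives
$$\cos A\le\max\{1/2,\ \lambda/2,\ 1-1/(2\lambda^2)\}.$$
The last term is the largest, because $(\lambda-1)(\lambda^2-\lambda-1)\le0$. ∎

## 3. Proof of Theorem 1

The three parameters in Theorem 1 lie in $[0,2]$, and $\Lambda\le2$. It therefore suffices to take a $[1,\Lambda(t)]$-flow $f$ with $0\le t<2$ and show that each parameter is at most $t$.

The three values leaving a vertex sum to zero and are not collinear. Ordering them clockwise defines a rotation system $\Pi_f$.

Let $a,b$ be two of these values, and let $A$ be the angle between the corresponding sides of the triangle. The angle between the vectors $a$ and $b$ is $180^\circ-A$. Hence
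$$\arg b\equiv\arg(-a)+\varepsilon A\pmod{360^\circ},\tag{3}$$
where $\varepsilon=1$ if $b$ is the successor of $a$, and $\varepsilon=-1$ otherwise.

Now take a circuit with signs $\varepsilon_i$. Let $A_i$ be the triangle angle between the two circuit edges at its $i$-th vertex. Summing (3) gives
$$\sum_i\varepsilon_iA_i\equiv0\pmod{360^\circ}.\tag{4}$$

### 3.1 The parameter $\sigma$

**Proposition 5.** *Every circuit $C$ satisfies $w_{\Pi_f}(C)\le t$. In particular, $\sigma(G)\le t$.*

*Proof.* Put $n=|C|$ and $q=q(C)$. Let $n_+$ and $n_-$ be the numbers of positive and negative vertices of $C$.

Apply the upper bound of Lemma 4(i) at positive vertices and the lower bound at negative vertices. An edge of $C$ whose value has modulus $x$ contributes:

- $-2h(x)\le0$ if both ends are positive;
- $0$ if its ends have different signs;
- $2h(x)\le\delta$ if both ends are negative.

There are $n_--q$ edges of the last kind. Thus
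$$\sum_i\varepsilon_i(A_i-60^\circ)\le\delta n_++\delta(n_--q)=\delta(n-q).$$
Reversing the traversal gives the same bound for the negative of this sum. By (4), the sum is congruent to $-60^\circ s(C)$ modulo $360^\circ$. Therefore $\|s(C)\|\le t(n-q)$.

It remains to treat the case $q=0$ and $n=6k+r$, with $k\ge1$ and $r\in\{1,2\}$. Here $w_{\Pi_f}(C)=r/(n-r)\le1/3$. Suppose that $t<r/(n-r)$. By (4), $\sum A_i=360^\circ m$ for an integer $m$.

If $m\ge k+1$, then $A_i\le60^\circ+\delta$ gives $t\ge(6-r)/n\ge r/(n-r)$, a contradiction.

So $m\le k$, and some $A_i$ is at most $60^\circ/c$, where $c=n/(n-r)$. Also $\lambda<2\sin(30^\circ c)<\sqrt2$. Lemma 4(iii) now gives
$$1\le2\lambda\sin(30^\circ/c)<4\sin(30^\circ c)\sin(30^\circ/c)\le4\sin^230^\circ=1,$$
again a contradiction. The last inequality holds because $\log\sin x$ is a concave function of $\log x$: in radians its derivative is $x\cot x$, which decreases on $(0,\pi)$. ∎

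### 3.2 The parameters $\chi_c$ and $\rho$

For a vertex $v$ with outgoing values $a,b,c$, put
$$\psi(v)=\arg(abc)\in\mathbb R/360^\circ\mathbb Z .$$
Let $e$ be the edge carrying $a$. By (3),
$$\psi(v)\equiv3\arg a+\Delta(v,e),$$
where $\Delta(v,e)$ is a difference of the two triangle angles adjacent to the side $a$.

The three pairwise differences of the angles of a triangle sum, in absolute value, to twice the largest difference. So Lemma 4(ii) gives
$$|\Delta(v,e)|\le\tfrac32\delta,\qquad\sum_{e\ni v}|\Delta(v,e)|\le3\delta=180^\circ t.\tag{5}$$

The outgoing values at the two ends of an edge $e=uv$ are opposite. Hence
$$\psi(u)-\psi(v)\equiv180^\circ+\Delta(u,e)-\Delta(v,e).\tag{6}$$

By (5) and (6), $\psi$ places adjacent vertices at arc distance at least $180^\circ(1-t)$. If $t<1$, this gives $\chi_c(G)\le2/(1-t)$. Thus $1-2/\chi_c(G)\le t$, which is also trivially true when $t\ge1$.

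Next, cut the circle along a uniformly random diameter, and partition the vertices according to $\psi$. By (6), the ends of $e=uv$ lie in the same part with probability at most
$$\bigl(|\Delta(u,e)|+|\Delta(v,e)|\bigr)/180^\circ .$$
By (5), the expected number of such edges in a subgraph $H$ is at most $t|V(H)|$. Hence $\ell(H)\le t|V(H)|$, and $\rho(G)\le t$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### (a) Large girth

Hatami [4] proved that a random cubic graph asymptotically almost surely has no homomorphism to $C_7$. Equivalently, it has $\chi_c>7/3$. A random cubic graph is also asymptotically almost surely 3-connected, and for each fixed $g$ the probability that its girth is at least $g$ has a positive limit (see [5]). So graphs with all three properties exist. They satisfy $1-2/\chi_c>1/7$, and Theorem 1 applies. ∎

In (b) and (c) we use the following rule. The sign of a passage through a vertex changes if the passage is reversed, or if one of its two edges is replaced by the third edge.

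### (b) Flower snarks

The graph $J_n$ has vertices $o_i$ and $a_i^k$, for $i\in\mathbb Z$ and $k\in\mathbb Z_3$, with the identifications $o_{i+n}=o_i$ and $a_{i+n}^k=a_i^{-k}$. Its edges are $o_ia_i^k$ and $a_i^ka_{i+1}^k$.

We show that $\sigma(J_n)\ge2/5$. As in [3], the contradiction comes from a quantity that alternates around the snark.

A 6-circuit with $s\not\equiv0\pmod6$ has $\|s\|=2$ and $q\ge1$, so it has $w_\Pi\ge2/5$. Suppose therefore that, for some $\Pi$, every 6-circuit has $s\equiv0\pmod 6$.

Let $\eta_i$ be the sign of the passage $a_i^k,o_i,a_i^{k+1}$. It is independent of $k$, and $\eta_{i+n}=-\eta_i$. Let $\xi_i^k$ be the sign of the passage $a_{i-1}^k,a_i^k,a_{i+1}^k$. Put $\xi_i=(\xi_i^0,\xi_i^1,\xi_i^2)$ and $S_i^k=\xi_i^k+\xi_{i+1}^k$.

The circuit $o_i\,a_i^k\,a_{i+1}^k\,o_{i+1}\,a_{i+1}^{k+1}\,a_i^{k+1}$ gives
$$\eta_{i+1}-\eta_i+S_i^{k+1}-S_i^k\equiv0\pmod6 .$$
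There are two possibilities for each $i$.

- If $\eta_{i+1}\ne\eta_i$, then $\{S_i^0,S_i^1,S_i^2\}=\{-2,0,2\}$. So $\xi_i$ and $\xi_{i+1}$ are both nonconstant, and they differ in exactly one coordinate.
- If $\eta_{i+1}=\eta_i$, then $S_i^0=S_i^1=S_i^2$. So either $\xi_{i+1}=-\xi_i$, or $\xi_{i+1}=\xi_i$ is a constant vector.

In both cases, $\xi_i$ is constant if and only if $\xi_{i+1}$ is constant. The first case occurs for some $i$, because $\eta_n=-\eta_0$. Hence no $\xi_i$ is constant.

It follows that the product $\xi_i^0\xi_i^1\xi_i^2$ changes sign at every step. But $n$ is odd and $\xi_n$ is a permutation of $\xi_0$, a contradiction. ∎

### (c) Möbius ladders

The graph $M_n$ consists of a rim $v_0v_1\dots v_{2n-1}$ and the chords $v_iv_{i+n}$.

*Lower bound.* Suppose that, for some $\Pi$, every circuit has $w_\Pi<m_n$. A 4-circuit with $s\neq0$ has $w_\Pi\ge1/2>m_n$. So every 4-circuit has $s=0$.

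Let $\xi_i$ be the sign of $v_i$ on the rim, and put $D_i=\xi_i-\xi_{i+n}$. The circuit $v_iv_{i+1}v_{i+n+1}v_{i+n}$ gives $D_{i+1}=-D_i$. Since $D_{i+n}=-D_i$ and $n$ is even, every $D_i$ is zero.

Let $S=\xi_0+\dots+\xi_{n-1}$, which is even.

If $6\mid S$, the circuit $v_0v_1\dots v_n$ has $s=S-3\xi_0\equiv3\pmod6$. Thus it has $w_\Pi\ge3/(n+1)\ge m_n$.

If $6\nmid S$, the rim has $\|s\|=\|2S\|=2$. If its signs are not all equal, their periodicity gives $q\ge2$, so $w_\Pi\ge1/(n-1)\ge m_n$. If they are all equal, then $n\equiv2$ or $4\pmod6$, and the definition gives $w_\Pi=m_n$.

Each case is a contradiction, so $\sigma(M_n)\ge m_n$.

*Upper bound.* We adapt the wheel flows of [1]. Put $\lambda=\Lambda(m_n)$ and $\delta=60^\circ m_n$. It suffices to find points $z_0,\dots,z_n$ with $z_n=-z_0$ and with all $|z_i|$ and $|z_{i+1}-z_i|$ in $[1,\lambda]$. We then set $z_{i+n}=-z_i$, send $z_i$ from $v_{i-1}$ to $v_i$, and send $z_i-z_{i+1}$ from $v_i$ to $v_{i+n}$.

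Start at $z_0=1$. A *long step* is multiplication by $\operatorname{cis}(60^\circ+\delta)$. It moves a point of the unit circle by distance $\lambda$.

- If $n\equiv2\pmod6$, take $n$ long steps.
- If $n\equiv4\pmod6$, put $z_1=\operatorname{cis}(-60^\circ)$ and take $n-1$ long steps.
- If $n\equiv0\pmod6$, put $z_1=\lambda\operatorname{cis}(\delta/2-60^\circ)$ and $z_2=\operatorname{cis}(\delta-120^\circ)$, and take $n-2$ long steps. The first two steps have length $1$, because $\lambda=2\cos(60^\circ-\delta/2)$.

The total rotations are $60^\circ(n+1)$, $60^\circ(n-1)$ and $60^\circ(n-3)$ respectively. Each is $180^\circ$ modulo $360^\circ$. ∎

## 5. The Petersen graph

We first show that all sufficiently good flows on $P$ have the same rotation system, up to symmetry. This turns the problem into one about nine points in a disc, which we solve by a convexity argument.

Put
$$\lambda_0=\sqrt{7/3},\qquad\omega=\operatorname{cis}120^\circ,\qquad u_j=\omega^j\operatorname{cis}30^\circ,\qquad\theta_0=\arctan\frac{\sqrt3}{5}\approx19.1^\circ .$$
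The index $j$ is always taken modulo $3$. We write $\langle z,z'\rangle=\operatorname{Re}(\bar zz')$. Note that
$$u_0+u_1+u_2=0,\qquad \tfrac1{\sqrt3}+\operatorname{cis}(\pm30^\circ)=\lambda_0\operatorname{cis}(\pm\theta_0).$$

### 5.1 The rotation system

**Lemma 6.** *Up to automorphisms of $P$ and reversal of all cyclic orders, $P$ has at most one rotation system in which no 5-circuit has $|s|=3$.*

*Proof.* Identify the vertices of $P$ with the 2-subsets of $\{1,\dots,5\}$, two being adjacent when they are disjoint. Label each edge by the element missing from both its ends.

Suppose the cyclic order at $\{a,b\}$ is $(k\,l\,m)$. Draw the arc $a\to b$ if $(a,b,k,l,m)$ is an even permutation, and the arc $b\to a$ otherwise. This is a bijection between rotation systems and tournaments on $\{1,\dots,5\}$. Relabelling the tournament corresponds to applying an automorphism of $P$, followed by reversal if the relabelling is odd.

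For a cyclic ordering $(y_0,\dots,y_4)$ of the five elements, the vertices $Y_i=\{y_i,y_{i+1}\}$ form the circuit $Y_0Y_2Y_4Y_1Y_3$. This circuit enters $Y_i$ by the edge labelled $y_{i+2}$ and leaves by the edge labelled $y_{i+4}$. The parity of $(y_i,y_{i+1},y_{i+2},y_{i+4},y_{i+3})$ does not depend on $i$. So, up to one global change of sign, $Y_i$ is positive exactly when $y_i\to y_{i+1}$.

The hypothesis therefore implies:

$(*)$ whenever $y_0\to y_1\to y_2\to y_3\to y_4$ is a Hamilton path, $y_4\to y_0$.

Tournaments with this property have been studied before (see [6]), but the case we need has a short proof. Every tournament has a Hamilton path. By $(*)$ we may thus rename the vertices by $\mathbb Z_5$ so that $i\to i+1$ for all $i$. Call $i$ *forward* if $i-1\to i+1$.

- No two consecutive vertices are forward. If $0$ and $1$ were, the path $0\to2\to3\to4\to1$ would violate $(*)$.
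- Among any three consecutive vertices, one is forward. If none of $3,4,0$ were, the path $0\to1\to4\to2\to3$ would violate $(*)$.

So exactly two vertices are forward, and they are not consecutive. This determines the tournament up to isomorphism. ∎

Now draw $P$ as a circuit $v_0v_1\dots v_8$ with chords $v_0v_5$, $v_3v_8$, $v_6v_2$, together with a vertex $o$ adjacent to $v_1,v_4,v_7$.

Given a flow, let $x_k$ be its value from $v_{k-1}$ to $v_k$, with $k$ taken modulo $9$. Then $z_k=x_{k+1}-x_k$ is the value entering $v_k$ along its third edge. The chords force $z_{3j+5}=-z_{3j}$. Hence the flows on $P$ are parametrized by six complex numbers $H_j,b_j$, as follows, where $p_j=H_j-b_j$:
$$\begin{aligned}x_{3j}&=H_j,& x_{3j+1}&=H_j+b_{j+1},& x_{3j+2}&=H_{j+1}+b_j,\\ z_{3j}&=b_{j+1},& z_{3j+1}&=p_{j+1}-p_j,& z_{3j+2}&=-b_j.\end{aligned}\tag{7}$$
The triangle at $v_k$ is $(0,x_k,x_{k+1})$, and the triangle at $o$ is $(p_0,p_1,p_2)$. The rotation system of the flow records exactly the orientations of these ten triangles.

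Take $p_j=\omega^j/\sqrt3$ and $b_j=u_j$. Then every $z_k$ has modulus $1$, and
$$x_0=\lambda_0\operatorname{cis}\theta_0,\qquad x_1=\tfrac2{\sqrt3}\operatorname{cis}60^\circ,\qquad x_2=\lambda_0\operatorname{cis}(120^\circ-\theta_0),\qquad x_{k+3}=\omega x_k .$$
This is the $[1,\lambda_0]$-flow of [2], and it shows that $\phi_{\mathbb C}(P)\le1+\lambda_0$. All ten of its triangles are counterclockwise.

A 5-circuit with $|s|=3$ has $w_\Pi=3/4$, while $\lambda_0<\Lambda(3/4)\approx1.587$. By Proposition 5, no $[1,\lambda_0]$-flow has such a circuit. Complex conjugation of a flow reverses its rotation system. Lemma 6, applied to an arbitrary flow and to the flow just constructed, now gives the following.

**Corollary 7.** *After applying an automorphism of $P$ and possibly complex conjugation, every $[1,\lambda_0]$-flow on $P$ has all the triangles $(0,x_k,x_{k+1})$ and $(p_0,p_1,p_2)$ counterclockwise.*

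### 5.2 A lemma on three unit vectors

**Lemma 8.** *Let $c_j=\omega^j\operatorname{cis}y_j$, where $|y_j|\le70^\circ$ and $|y_j-y_{j+1}|\le44^\circ$ for all $j$. Then there are $v\in\mathbb C$, vectors $a_j\in\{0,c_{j-1},c_{j+1}\}$, and unit vectors $n_j$ making an angle at most $\theta_0$ with $\omega^j$, such that*
$$\Bigl\langle n_j,\ \frac{\omega^j}{\sqrt3}+c_j+a_j-v\Bigr\rangle\ge\lambda_0\qquad(j=0,1,2).\tag{8}$$

*Proof.* For $|y|\le30^\circ$, let $\theta(y)$ be the argument of $1/\sqrt3+\operatorname{cis}y$. The function $\theta$ is increasing, $\theta(y)$ lies between $0$ and $y$, and $\theta(\pm30^\circ)=\pm\theta_0$. Moreover,
$$\bigl|1/\sqrt3+\operatorname{cis}y\bigr|^2=\tfrac43+\tfrac2{\sqrt3}\cos y\ge\tfrac73.$$
So the unit vector $N_j(y)=\omega^j\operatorname{cis}\theta(y)$ makes an angle at most $\theta_0$ with $\omega^j$, and
$$\Bigl\langle N_j(y),\ \frac{\omega^j}{\sqrt3}+\omega^j\operatorname{cis}y\Bigr\rangle\ge\lambda_0\qquad(|y|\le30^\circ).\tag{9}$$

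We also use the identity
$$\operatorname{cis}\alpha-\operatorname{cis}\beta=2\sin\tfrac{\beta-\alpha}2\,\operatorname{cis}\bigl(\tfrac{\alpha+\beta}2-90^\circ\bigr).\tag{10}$$

The statement is invariant under cyclic shifts of $(y_0,y_1,y_2)$. By complex conjugation, it is also invariant under $y_j\mapsto-y_{-j}$. We cannot have one $y_j$ above $30^\circ$ and another below $-30^\circ$. So we may assume that every $y_j$ is at least $-30^\circ$.

Write $V_j=c_j+a_j-v$. Up to a cyclic shift there are four cases.

**Case 0: no $y_j$ exceeds $30^\circ$.** Take $v=0$, $a_j=0$ and $n_j=N_j(y_j)$, and apply (9).

**Case 1: only $y_0$ exceeds $30^\circ$.** Then $y_1,y_2\in[y_0-44^\circ,30^\circ]$. Take $v=c_0-u_0$ and $(a_0,a_1,a_2)=(0,c_0,0)$. Since $u_0+u_1=\omega\operatorname{cis}(-30^\circ)$, we have
$$V_0=\operatorname{cis}30^\circ,\qquad V_1=\omega\operatorname{cis}(-30^\circ)+(c_1-u_1),\qquad V_2=\omega^2\operatorname{cis}y_2+(u_0-c_0).$$
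Take $n_0=N_0(30^\circ)$, $n_1=N_1(-30^\circ)$ and $n_2=N_2(y_2)$. By (9), it suffices to show that $\langle n_1,c_1-u_1\rangle\ge0$ and $\langle n_2,u_0-c_0\rangle\ge0$.

The first quantity equals $\cos(y_1+\theta_0)-\cos(30^\circ+\theta_0)$. It is nonnegative because $-14^\circ\le y_1\le30^\circ$.

By (10), $u_0-c_0$ is a positive multiple of $\omega^2\operatorname{cis}(y_0/2+45^\circ)$. We have $\min\{0,y_0-44^\circ\}\le\theta(y_2)\le\theta_0$. Hence
$$0<y_0/2+45^\circ-\theta(y_2)\le\max\{y_0/2+45^\circ,\ 89^\circ-y_0/2\}\le80^\circ .$$
So the second quantity is also nonnegative.

**Case 2: only $y_0$ and $y_1$ exceed $30^\circ$.** Take $v=c_0+c_1+u_2$ and $(a_0,a_1,a_2)=(0,c_0,c_1)$. Since $-c_0=\omega^2\operatorname{cis}(y_0-60^\circ)$, we have
$$V_0=\operatorname{cis}30^\circ+(u_1-c_1),\qquad V_1=\omega\operatorname{cis}(-30^\circ),\qquad V_2=\omega^2\operatorname{cis}(y_0-60^\circ)+(c_2-u_2).$$
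Take $n_0=N_0(30^\circ)$, $n_1=N_1(-30^\circ)$ and $n_2=N_2(y_0-60^\circ)$. By (9), it suffices to show that $\langle n_0,u_1-c_1\rangle\ge0$ and $\langle n_2,c_2-u_2\rangle\ge0$.

The first quantity equals $\cos(60^\circ+\theta_0-y_1)-\cos(30^\circ+\theta_0)$. It is nonnegative because $30^\circ<y_1\le70^\circ$.

By (10), $c_2-u_2$ is a nonnegative multiple of $\omega^2\operatorname{cis}(y_2/2-75^\circ)$. Since $y_0-44^\circ\le y_2\le30^\circ$,
$$0<\theta(y_0-60^\circ)+75^\circ-y_2/2\le\max\{0,y_0-60^\circ\}+97^\circ-y_0/2\le82^\circ .$$
So the second quantity is also nonnegative.

**Case 3: every $y_j$ exceeds $30^\circ$.** Take $v=c_0+c_1+c_2$ and $a_j=c_{j-1}$. Then
$$V_j=-c_{j+1}=\omega^j\operatorname{cis}(y_{j+1}-60^\circ).$$
Apply (9) with $n_j=N_j(y_{j+1}-60^\circ)$. ∎

### 5.3 The lower bound

**Proposition 9.** *Let $f$ be a $[1,\lambda]$-flow on $P$ with $\lambda\le\lambda_0$. Then $\lambda=\lambda_0$, and at some vertex all three values of $f$ have modulus $1$.*

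*Proof.* Use the notation (7), normalized as in Corollary 7. By Lemma 4, applied with $\lambda_0$, every angle $A$ of the ten triangles satisfies $-1/6\le\cos A\le11/14$. Hence
$$38^\circ<A<100^\circ .\tag{11}$$

**Step 1: turning angles.** Let $\alpha_k$ be the angle at $x_k$ in the triangle $(0,x_{k-1},x_k)$. Let $\beta_k$ be the angle at $x_k$ in the triangle $(0,x_k,x_{k+1})$. Both triangles are counterclockwise, so
$$\arg z_k-\arg z_{k-1}\equiv\tau_k:=180^\circ-\alpha_k-\beta_k\pmod{360^\circ}.$$
The angles $\beta_k$ and $\alpha_{k+1}$ lie in one triangle, so their sum is less than $142^\circ$. Together with (11), this gives
$$-20^\circ<\tau_k<104^\circ,\qquad\tau_k+\tau_{k+1}>18^\circ .\tag{12}$$

**Step 2: the central triangle.** Let $B_j$ be the angle of $(p_0,p_1,p_2)$ at $p_j$. Shift the indices so that $B_0$ is the largest. Then $60^\circ\le B_0<100^\circ$. For $j=1,2$ we have $B_0+B_j<142^\circ$, so $B_j<71^\circ$ and $B_0/2+B_j<107^\circ$.

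Multiply $f$ by a complex number of modulus $1$ so that
$$\arg(p_0-p_2)=B_0/2,\qquad\arg(p_0-p_1)=-B_0/2 .$$
The numbers $\omega^{-1}(p_1-p_0)$ and $\omega^{-1}(p_1-p_2)$ then have arguments $60^\circ-B_0/2$ and $60^\circ-B_0/2-B_1$. The situation at $p_2$ is symmetric. Hence
$$\bigl|\arg\bigl(\omega^{-j}(p_j-p_{j\pm1})\bigr)\bigr|<50^\circ\qquad\text{for all }j.\tag{13}$$

We compare the central triangle with an equilateral triangle of side $1$. Put
$$O=p_0-\frac1{\sqrt3},\qquad d_j=p_j-O-\frac{\omega^j}{\sqrt3},\qquad W_j=\{r\omega^j\operatorname{cis}\alpha: r\ge0,\ |\alpha|\le70^\circ\}.$$
Each $W_j$ is a convex cone. We claim that $d_j\in W_j$.

Clearly $d_0=0$. Next,
$$d_1=(|p_1-p_0|-1)\operatorname{cis}(180^\circ-B_0/2)+\bigl[\operatorname{cis}(180^\circ-B_0/2)-\operatorname{cis}150^\circ\bigr].$$
The first term lies in $W_1$. By (10), the bracket is a nonnegative multiple of $\operatorname{cis}(75^\circ-B_0/4)$. Since $50^\circ<75^\circ-B_0/4\le60^\circ$, the bracket also lies in $W_1$. Thus $d_1\in W_1$. Reflecting this computation in the real axis gives $d_2\in W_2$.

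**Step 3: the directions of the $b_j$.** Write $c_j=b_j/|b_j|=\omega^j\operatorname{cis}y_j$ with $y_j\in(-180^\circ,180^\circ]$. By (7) and Step 1,
$$\arg b_j\equiv\arg(p_j-p_{j+1})+\tau_{3j+2}\equiv\arg(p_j-p_{j-1})-\tau_{3j-2}.$$
By (12) and (13), $y_j$ lies in both $(-70^\circ,154^\circ)$ and $(-154^\circ,70^\circ)$. So $|y_j|<70^\circ$, and in particular $c_j\in W_j$.

Again by (7) and Step 1,
$$\arg b_{j+1}-\arg b_j\equiv180^\circ-\tau_{3j+6}\equiv180^\circ-\tau_{3j+1}-\tau_{3j+2}.$$
By (12), $y_{j+1}-y_j$ is congruent modulo $360^\circ$ to a number in $(-44^\circ,80^\circ)$, and also to a number in $(-148^\circ,42^\circ)$. Since $|y_{j+1}-y_j|<140^\circ$, both congruences are equalities. Thus $|y_{j+1}-y_j|<44^\circ$.

**Step 4: conclusion.** By Step 3, Lemma 8 applies. Take $v$, $a_j$ and $n_j$ as in that lemma.

By (7), the points $H_j$ and $H_j+b_{j\pm1}$ are flow values, so they lie in the disc $|z|\le\lambda$. This disc is convex and $|b_{j\pm1}|\ge1$. Hence $|H_j+a_j|\le\lambda$.

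The counterclockwise angles from $n_j$ to $n_{j+1}$ lie between $80^\circ$ and $160^\circ$. So there are $\mu_j>0$ with $\sum\mu_j=1$ and $\sum\mu_jn_j=0$.

Finally,
$$H_j-O=\frac{\omega^j}{\sqrt3}+c_j+d_j+(|b_j|-1)c_j .$$
Using $\sum\mu_jn_j=0$ and then (8), we obtain
$$\begin{aligned}\lambda&\ge\sum_j\mu_j\langle n_j,H_j+a_j\rangle=\sum_j\mu_j\langle n_j,H_j-O+a_j-v\rangle\\&\ge\lambda_0+\sum_j\mu_j\langle n_j,d_j\rangle+\sum_j\mu_j(|b_j|-1)\langle n_j,c_j\rangle .\end{aligned}$$

Since $\theta_0+70^\circ<90^\circ$, the vector $n_j$ has positive inner product with every nonzero element of $W_j$. So every term in the last two sums is nonnegative. As $\lambda\le\lambda_0$, it follows that $\lambda=\lambda_0$ and that every $d_j$ is zero.

Thus $(p_0,p_1,p_2)$ is equilateral with side $1$, and the three values at $o$ have modulus $1$. ∎

### 5.4 Proof of Theorem 3

Proposition 9 and the flow in Section 5.1 give $\phi_{\mathbb C}(P)=1+\lambda_0$.

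Suppose that $P_\Delta$ has a $[1,\lambda_0]$-flow. Contracting its ten 3-circuits gives a $[1,\lambda_0]$-flow on $P$. By Proposition 9, there is a 3-circuit $C$ of $P_\Delta$ whose three outgoing edges all carry values of modulus $1$.

Each angle $A_i$ in (4) for this circuit is opposite a shortest side of its triangle, so $A_i\le60^\circ$. By Lemma 4(iii), $A_i>38^\circ$. A signed sum of three such angles has absolute value in $(16^\circ,180^\circ]$, which contradicts (4).

Since the minimum defining $\phi_{\mathbb C}$ is attained, $\phi_{\mathbb C}(P_\Delta)>1+\sqrt{7/3}$. ∎
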